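# Trilepton production at the CERN LHC: Exact limits on heavy flavor backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multilepton searches rely on isolation to separate prompt leptons from those produced in bottom and charm decays. Berger and Sullivan showed by simulation that the latter can dominate the trilepton background, and they proposed cuts that reduce it. We determine exactly when isolation removes such leptons. We derive the least transverse momentum that a heavy hadron decay can leave in a cone of given size, as a function of the lepton $p_T$ and the missing transverse energy. We construct the most efficient selection on energy flow that rejects every kinematically allowed decay, and we find the critical momentum below which no such selection can keep a prompt lepton. We also bound the rate of isolated leptons without a model of production or hadronization. For chargino plus neutralino searches we propose cuts that eliminate the main $Z/\gamma^*+$heavy flavor decay channels at particle level. The results are analytic, and we do not simulate detector effects.

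## 1. Introduction

*Isolated* leptons accompanied by missing transverse energy $E_T^{\rm miss}$ are used to study the Higgs boson and to search for supersymmetry (SUSY). Berger and Sullivan [1–4] showed that semileptonic $b$ and $c$ decays are an important standard model (SM) source of these events. In their trilepton simulations, $Z/\gamma^*$ plus heavy flavors exceeds the $WZ/\gamma^*$ and $t\bar t$ backgrounds by a factor of 10–30. They traced the surviving leptons to decays whose hadronic remnant is either soft or outside the isolation cone, and they reduced the background with $E_T^{\rm miss}$ and angular cuts.

It has long been known that the mass of the remnant keeps it from being arbitrarily soft. Roy and Mondal [5] obtained an effective cutoff on the $p_T$ of isolated leptons from $b$ decay. Zeppenfeld [6] gave the decay distributions in the collinear limit, where the remnant carries at least a fraction $m_c^2/m_b^2$ of the parent energy. That limit does not bound the energy in a finite cone, from which part or all of the remnant can escape. Later progress has come from cones that shrink with $p_T$ [7, 8] and from neural networks [9, 10], both tuned on simulated or real events. To our knowledge, no exact bound for a finite cone and no optimality result has been given. We supply both and apply them to dileptons and trileptons.

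## 2. Isolation of leptons from heavy flavor decays

Consider a hadron of mass $M$ and momentum $P=\ell+X+N$. Here $\ell$ is the lepton, with transverse momentum $p$. The remnant $X$ is the sum of the other decay products that are seen, and $N$ is the sum of those that are not. We assume only that $X^2\ge m^2>0$, and we write $S=M^2-m^2$. For $B\to X_c\,l\nu$ with a hadronic charm decay, $m=m_D$.

Measure pseudorapidity $\eta$ and azimuth $\phi$ from the lepton. The usual isolation variable $I_{\rm cone}$ is the sum of $k_T$ over all other particles with $\eta^2+\phi^2<R^2$, where $R<\pi$. We also define a *tapered* sum,

$$
I=\sum_i k_{Ti}\,w(\eta_i,\phi_i),\qquad 
w=\frac{[\cosh R\,\cos\phi-\cosh\eta]_+}{\cosh R-1},
\tag{1}
$$

with $[x]_+=\max(x,0)$. For small cones, $w\simeq[1-(\eta^2+\phi^2)/R^2]_+$.

Let $t=\tanh(R/2)$. Our main result is that every such decay obeys

$$
\boxed{\;I_{\rm cone}\ \ge\ I\ \ge\ I_{\min}(Q)\equiv\frac{m^2}{S}\,Q-\frac{S}{4t^2Q}\;}
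\tag{2}
$$

**This holds always with $Q=p$. It holds with $Q=p+N_T$ whenever $p\tanh R\ge m$,** where $N_T$ is the magnitude of the unseen transverse momentum. The bound is independent of the production process, the decay matrix element, and the way the remnant fragments. Other particles in the event can only increase both sums. No small-angle approximation is made, and the bound is sharp.

**The two sums.** Clearly $w\le1$. If $w>0$, then

$$
\cosh R>\frac{\cosh\eta}{\cos\phi}\ge\cosh\eta\cosh\phi\ge\cosh\sqrt{\eta^2+\phi^2}.
$$

The second step follows from $\tan|\phi|\ge\tanh|\phi|$. The third follows from $2\cosh\eta\cosh\phi=\cosh(\eta+\phi)+\cosh(\eta-\phi)$ and the convexity of $\cosh\sqrt x$. Thus $w$ vanishes outside the cone, and $I\le I_{\rm cone}$.

Boost along the beam and rotate so that the lepton points along the $x$ axis. Define $k^\pm=k^0\pm k^x$ and $k_\perp=(k^y,k^z)$, so that $k^2=k^+k^--k_\perp^2$. Introduce the linear function

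$$
J(k)=\tfrac12\left(k^+-k^-/t^2\right).
$$

A massless particle has $k^\pm=k_T(\cosh\eta\pm\cos\phi)$, which gives $[J(k)]_+=k_Tw$. A massive momentum is the sum of a null vector with the same laboratory three-momentum and a vector $\delta$ at rest in the laboratory. Since $\delta^+=\delta^->0$ and $t<1$, we have $J(\delta)<0$. Hence $J(k)\le k_Tw$ for every particle, and

$$
I\ge J(X).
\tag{3}
$$

We may take the lepton to be massless, since its own $\delta$ can be moved into $N$ without changing $N_T$.

**The bound with $Q=p$.** Define

$$
s=2\ell\cdot X=2pX^-,\qquad u=\frac{X^+}{2p},\qquad \kappa=2pt,\qquad \epsilon=\frac Ip .
$$

Equation (3) reads $u\le\epsilon+s/\kappa^2$. Since $su=X^2+X_\perp^2$,

$$
0\le X_\perp^2\le \frac{s^2}{\kappa^2}+\epsilon s-X^2 .
\tag{4}
$$

It follows that $s\ge s_0$, where $s_0>0$ solves

$$
\epsilon=\frac{m^2}{s_0}-\frac{s_0}{\kappa^2}.
\tag{5}
$$

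Note that $s_0\le m\kappa$, because $\epsilon\ge0$. With $V=\ell+X$, the parent mass is $M^2=X^2+s+2V\cdot N+N^2$. Therefore

$$
S\ge s_0+2V\cdot N .
\tag{6}
$$

In particular $s_0\le S$. The right side of Eq. (5) decreases with $s_0$, so $I\ge I_{\min}(p)$.

**The bound with missing momentum.** Let $T=(1,\vec0\,)$ in the lepton frame, and let $W=V-(s_0/2p)\,T$. We show that $W$ lies in the closed forward light cone. Its components are

$$
W^+=2p\left(1+u-\frac{s_0}{4p^2}\right),\qquad W^-=\frac{s-s_0}{2p},\qquad W_\perp=X_\perp .
$$

Equation (5) and the bound on $u$ give $us_0\le m^2+s_0(s-s_0)/\kappa^2$. Thus

$$
W^2=(s-s_0)\left(1-\frac{s_0}{4p^2}\right)-us_0+X^2
\ \ge\ (s-s_0)\left[1-\frac{s_0(1+t^2)}{\kappa^2}\right].
$$

The bracket is nonnegative, since

$$
\frac{s_0(1+t^2)}{\kappa^2}\le\frac{m(1+t^2)}{2pt}=\frac{m}{p\tanh R}\le1 .
$$

The same inequality gives $s_0<4p^2$, so $W^+>0$, while $W^-\ge0$. Hence $W\cdot N\ge0$, or

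$$
2V\cdot N\ge s_0N^0/p\ge s_0N_T/p .
$$

Equation (6) now gives $s_0\le pS/Q$ with $Q=p+N_T$. Substitution in Eq. (5) yields Eq. (2).

**Sharpness.** Take a neutrino parallel to the lepton, and a remnant with

$$
X^-=\frac{S}{2Q},\qquad X^+=\frac{2Qm^2}{S},\qquad X_\perp=0 .
$$

Then $X^2=m^2$, $P^2=M^2$, and $J(X)=I_{\min}(Q)$.

If $I_{\min}\ge0$, build $X$ from three massless particles. One moves along the lepton with $k_T=I_{\min}$. The other two lie at $\phi=0$, $\eta=\pm R$, each with $k_T=X^-/[2(\cosh R-1)]$. This gives $I_{\rm cone}=I=I_{\min}$.

If $I_{\min}<0$, split $X$ into two massless particles placed symmetrically about the $x$ axis in the $xz$ plane. Their angle $\theta$ to the lepton satisfies $\tan^2(\theta/2)=X^-/X^+>t^2$, so the cone is empty. In both cases the kinematic minimum of either sum is $[I_{\min}(Q)]_+$.

**The endpoint.** The function $I_{\min}$ increases with $Q$. An isolation cut $I\le I_0$ therefore imposes

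$$
Q\le Q_{\max}=\frac{S}{2m^2}\left(I_0+\sqrt{I_0^2+m^2/t^2}\right).
\tag{7}
$$

The collinear result $Q\le I_0S/m^2$ is recovered for $I_0\gg m/t$. For $B\to D$ with $R=0.4$ and $I_0=10$ GeV, Eq. (7) gives 83 GeV, close to the effective cutoff of 80 GeV quoted for that threshold in Ref. [5]. For $I_0=2$ GeV it gives 41 GeV, whereas the collinear formula gives 14 GeV. The finite cone is essential for tight isolation.

## 3. The best isolation requirement

We next ask whether some other use of the surrounding particles could keep more prompt leptons with the same guarantee. In this section we treat those particles as massless. Their energy flow is the measure $\mathcal E$ of transverse momentum on the $(\eta,\phi)$ cylinder, with finite total energy. Any collinear-safe function of the momenta, including an energy flow network [9], depends on them only through $\mathcal E$.

Call a selection on $(\ell,\mathcal E)$ *hermetic* if it rejects the lepton whenever $\mathcal E$ contains the flow of an allowed remnant, whatever else is present. A remnant is allowed if $X^2\ge m^2$ and $(\ell+X)^2\le M^2$.

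Let $\hat k=(\cosh\eta,\cos\phi,\sin\phi,\sinh\eta)$, and let $Z$ be the compact convex set of momenta $\int f\,\hat k\,d\mathcal E$ with $0\le f\le1$. Define

$$
\mu=\max\left\{\sqrt{X^2}\ :\ X\in Z,\ \ 2\ell\cdot X\le S\right\}.
\tag{8}
$$

**The cut $\mu<m$ is hermetic, and it accepts every lepton accepted by any other hermetic selection. It is given by the convex minimization**

$$
\mu=\inf_{U,\ \lambda\ge0}\left\{\lambda S+\int\big[(U-2\lambda\ell)\cdot\hat k\big]_+\,d\mathcal E\right\},
\tag{9}
$$

**over future-directed vectors $U$ with $U^2\ge1$.** Defining a variable by the boundary of the allowed region follows the treatment of $M_{T2}$ by Cheng and Han [11].

To prove this, note that an allowed remnant has $2\ell\cdot X\le M^2-X^2\le S$. Its presence therefore implies $\mu\ge m$. Conversely, if $\mu\ge m$, multiply the maximizing $f$ by $m/\mu$. The resulting part of $\mathcal E$ has $X^2=m^2$ and $2\ell\cdot X\le S$. It is an allowed remnant, so every hermetic selection must reject the lepton.

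For Eq. (9), use $\sqrt{X^2}=\inf_U U\cdot X$ to write

$$
\mu=\max_{X\in Z}\ \inf_{U,\lambda}\,\big[\,U\cdot X+\lambda(S-2\ell\cdot X)\,\big].
$$

The bracket is affine in $X$ and in $(U,\lambda)$, both domains are convex, and $Z$ is compact. The minimax theorem [12] then allows the two operations to be exchanged. The maximum over $Z$ is reached with $f=1$ where $(U-2\lambda\ell)\cdot\hat k>0$ and $f=0$ elsewhere, which gives Eq. (9).

The optimal selection is thus a scan over tapered cones of variable size and axis. Those with $U_\perp=0$ are centered on the lepton and include the weights of Eq. (1). Related weights occur in Georgi's jet algorithm [13].

**The critical momentum.** Suppose a prompt lepton is surrounded by uniform activity, $d\mathcal E=\rho\,d\eta\,d\phi$. Let $Y(t)$ be the total momentum in the region $w>0$. By symmetry $Y_\perp=0$. Choose $t_c$ so that $Y^+Y^-=m^2$, and define $Q_c=S/(2Y^-)$ at $t=t_c$.

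**For $p\le Q_c$ no hermetic selection accepts this lepton. For $p>Q_c$ the single tapered cut $I<I_{\min}(p)$ with $t=t_c$ accepts it.** In the first case $Y$ is itself an allowed remnant. In the second case

$$
I=J(Y)=I_{\min}(Q_c)<I_{\min}(p).
$$

If the selection may also use the magnitude $N_T$, the same statements hold with $p$ replaced by $p+N_T$, provided $p\tanh R\ge m$. The first follows by placing the neutrino along the lepton, and the second follows from Eq. (2).

To evaluate $Q_c$, set $\zeta=\tan[(\phi+i\eta)/2]$. The region $w>0$ is the disc $|\zeta|<t$, and

$$
\hat k^-=|\zeta|^2\hat k^+,\qquad \hat k^+\,d\eta\,d\phi=\frac{8\,d^2\zeta}{|1+\zeta^2|^3}.
$$

The angular average of $|1+\zeta^2|^{-3}$ is $1+O(|\zeta|^4)$. Up to relative corrections of order $t^4$, we obtain $Y^+=8\pi\rho t^2$, $Y^-=4\pi\rho t^4$, and $I=2\pi\rho t^2$. Therefore

$$
Q_c=\left(\frac{2\pi\rho\,S^3}{m^4}\right)^{1/3}
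=19.6\ {\rm GeV}\times\left(\frac{\rho}{1\ {\rm GeV}}\right)^{1/3}
\quad\text{for } B\to D .
\tag{10}
$$

For an illustrative density $\rho=2$ GeV, $Q_c=25$ GeV and $t_c^4=0.02$. No energy-flow isolation of a 10 GeV lepton can then be hermetic unless missing momentum is also used. This limit is consistent with the difficulty found in Refs. [1, 2].

Real activity fluctuates, so suppose only that its *mean* density is $\rho$. At a given $Q$, the ratio $\langle I\rangle/I_{\min}$ is smallest for

$$
2tQ=\sqrt2\,S/m=18.5\ {\rm GeV},\qquad I_{\min}=\frac{m^2Q}{2S}=0.071\,Q .
\tag{11}
$$

By Markov's inequality, the fraction of prompt leptons lost is then at most $(Q_c/Q)^3$, to the same accuracy in $t$.

In the small-angle limit an ordinary cone has the same $I_{\min}$ but collects twice the mean activity. A shrinking cone $R=k/p$ has $I_{\min}(p)>0$ only if $k>S/m=13.1$ GeV. The value $k=10$ GeV used for track isolation in Ref. [8] lies below this threshold.

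## 4. The rate of isolated leptons

Some decays do pass, either because $Q<Q_{\max}$ or because the remnant is light. Their rate can also be bounded. Let unpolarized parents have invariant cross section $F(P)=E\,d\sigma/d^3P$, and consider any class of decays with branching fraction $\mathcal B$ and $s>0$. Here we neglect the lepton mass, count all other particles except neutrinos in $X$, and set $\epsilon=I_0/p$. Then

$$
\frac{d\sigma_{\rm iso}}{dy\,d^2p_T}\le\mathcal B\,\bar F\,\Phi,\qquad
\Phi=M^2\left\langle\left[\frac{\epsilon}{s}+\frac1{\kappa^2}-\frac{X^2}{s^2}\right]_+\right\rangle .
\tag{12}
$$

The average is over decays at rest, and $\bar F$ is the supremum of $F$ for $P_T\ge p-M^2/4p$. The first two terms correspond to the two mechanisms of Ref. [1], a soft remnant and a remnant outside the cone. The remnant mass opposes both.

To derive Eq. (12), fix the lepton energy $E^*$ in the parent frame. The invariant lepton distribution is $\delta(P\cdot\ell/M-E^*)/(4\pi E^*)$. Using $d^3P/E=d^2P_\perp\,dP^-/P^-$ and $P\cdot\ell=pP^-$, we find

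$$
\frac{d\sigma_{\rm iso}}{dy\,d^2p_T}=\mathcal B\left\langle\frac{1}{4\pi E^{*2}}\int d^2P_\perp\,F(P)\,\Theta_{\rm iso}\right\rangle ,
$$

where $\Theta_{\rm iso}$ is the probability of passing isolation.

The Lorentz transformations $k^-\to k^-$, $k_\perp\to k_\perp+k^-v$ leave $\ell$ fixed and move $P_\perp$ over the whole plane. They shift $X_\perp$ by $X^-/P^-=s/(2ME^*)$ times the shift in $P_\perp$. Hence $d^2P_\perp=(2ME^*/s)^2d^2X_\perp$, and $E^*$ cancels. By Eq. (4), isolation confines $X_\perp$ to a disc of area $\pi[s^2/\kappa^2+\epsilon s-X^2]_+$. Finally, $P^+\ge2p$ and $P^-\le M^2/2p$ imply $P_T\ge p-M^2/4p$, so $F\le\bar F$. This proves Eq. (12).

As an example, take the tree-level spectator model of $b$ decay, with $X^2=m^2$ and $r=m^2/M^2$. Its standard $V-A$ spectrum is

$$
\frac1\Gamma\frac{d\Gamma}{ds}=\frac{12\,s^2(S-s)^2}{M^8f(r)\,(m^2+s)},\qquad f(r)=1-8r+8r^3-r^4-12r^2\ln r .
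$$

For $b\to u$ with $m=0$, direct integration gives $\Phi=4\epsilon+M^2/\kappa^2$.

For $b\to c$, Eq. (5) gives $s_0=pS/Q_{\max}$. When $\kappa\ge m$ we have $s_0\le\kappa^2$, so for $s\ge s_0$

$$
\frac{s^2}{\kappa^2}+\epsilon s-m^2=(s-s_0)\left(\frac{s}{\kappa^2}+\frac{m^2}{s_0}\right)\le\frac{(s-s_0)(s+m^2)}{s_0}.
$$

The remaining integral is $\int_{s_0}^S(S-s)^2(s-s_0)\,ds=(S-s_0)^4/12$. Therefore

$$
\Phi\le\frac{(1-r)^3}{f(r)}\,\frac{Q_{\max}}{p}\left[1-\frac{p}{Q_{\max}}\right]_+^4 .
\tag{13}
$$

The prefactor is 1.65 for $B\to D$ masses. With $R=0.4$, $I_0=2$ GeV, and $\mathcal B=0.11$, the product $\mathcal B\Phi$ is below $1.3\times10^{-3}$ at $p=30$ GeV, below $10^{-4}$ at 35 GeV, and zero above 41 GeV. For this channel at particle level, Eq. (13) replaces the constant rate of $1/200$ proposed as a rule of thumb in Ref. [4]. The bound is useful near the endpoint and is weak at $p\simeq10$ GeV.

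## 5. Heavy flavor backgrounds in Higgs boson decay

In the $b\bar b$ background to $H\to W^+W^-\to l^+l^-+E_T^{\rm miss}$, the two leptons come from different hadrons. Suppose both decays satisfy the conditions of Eq. (2) and together supply the missing momentum. Adding Eq. (7) for the two decays gives

$$
M_T\equiv\sqrt{2p_T^{ll}E_T^{\rm miss}(1-\cos\Delta\phi)}\ \le\ p_{T1}+p_{T2}+E_T^{\rm miss}\ \le\ 2Q_{\max}.
\tag{14}
$$

The steep fall in transverse mass noted in Refs. [3, 4] thus ends at a kinematic limit for these decays. With $R=0.4$ and $I_0=2$ GeV, the limit for two $B\to X_c\,l\nu$ decays is 82 GeV.

## 6. Trileptons at the LHC

In the process $\tilde\chi_1^\pm\tilde\chi_2^0\to l^+l^-l^\pm+E_T^{\rm miss}$ the third lepton is often soft, so raising its $p_T$ threshold above $Q_c$ is costly. Equation (2) offers another route. In $Z/\gamma^*+$heavy flavor events with one semileptonic decay, the true missing momentum comes from that decay, and the relevant scale is $p+E_T^{\rm miss}$. The cuts $p>10$ GeV and $E_T^{\rm miss}>30$ GeV of Ref. [1] already place this scale above 40 GeV. For $Q=40$ GeV, Eq. (11) selects $R=0.47$.

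**Table 1.** The minimum isolation sum $[I_{\min}]_+$ at $Q=40$ GeV. Each row covers all decays of the parent whose seen remnant has mass at least $m$. Entries are in GeV, with masses from Ref. [14].

| Parent, reference remnant | $M$ | $m$ | $R=0.3$ | $R=0.4$ | $R=0.47$ |
|---|---|---|---|---|---|
| $B,\ D$ | 5.280 | 1.865 | 0 | 1.79 | 2.84 |
| $B_s,\ D_s$ | 5.367 | 1.968 | 0 | 2.21 | 3.29 |
| $\Lambda_b,\ \Lambda_c$ | 5.620 | 2.286 | 0.50 | 3.70 | 4.84 |
| $D,\ K$ | 1.870 | 0.494 | 2.08 | 2.48 | 2.62 |
| $D_s,\ \eta$ | 1.968 | 0.548 | 2.35 | 2.79 | 2.94 |
| $\Lambda_c,\ \Lambda$ | 2.286 | 1.116 | 11.4 | 11.9 | 12.0 |

We propose (a) three leptons with $p_T>10$ GeV; (b) a tapered sum $I\le2.6$ GeV with $R=0.47$ for each lepton; and (c) $p_{T3}+E_T^{\rm miss}>40$ GeV, where $p_{T3}$ belongs to the softest lepton. The jet veto and dilepton mass cut of Ref. [1] can be retained.

**No event passes these cuts if one of its leptons and its missing momentum come from a decay covered by Table 1.** Cut (a) gives $p\tanh R>4.3$ GeV, which exceeds every $m$ in the table. Cut (c) gives $Q>40$ GeV. Equation (2) then gives $I>2.6$ GeV, contradicting cut (b).

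This statement includes decays to excited charm states, decays $b\to c\tau\nu$ with a leptonic $\tau$, and cascades $b\to c\to l$, for which the charm hadron serves as the parent. Table 1 also shows that no threshold gives this guarantee with $R=0.3$. In $t\bar t$, $tW$, and $b\bar bW$ events the missing momentum has other sources, but Eq. (2) with $Q=p$ still restricts a lepton from these decays to $p_T<40$ GeV.

Cut (c) keeps every signal event that passes the lepton and $E_T^{\rm miss}$ thresholds of Ref. [1], and no angular cuts are needed for the guarantee. The cost lies in cut (b). Its mean ambient activity is $0.33\rho$, which is 26% of the threshold for $\rho=2$ GeV. For an ordinary $R=0.4$ cone with the same guarantee, the figure is 56%. By Markov's inequality these ratios also bound the loss per prompt lepton.

Three sources of background lie outside the guarantee.

1. **Light remnants.** These arise in $b\to u$ decays and in Cabibbo-suppressed or purely leptonic charm decays. Equation (12) bounds the semileptonic modes.
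2. **Neutrinos from the charm remnant.** In roughly one fifth of semileptonic $b$ decays the charm hadron also emits a neutrino, which lowers the seen mass. Equations (2) and (12) apply with that lower mass. A veto on nearby lepton pairs of mass below $M$ removes these events when a second charged lepton is identified.
3. **Detector effects and unrelated neutrinos.** Lost particles move from $X$ to $N$ and lower $m$, so the guarantee does not extend to isolation with tracks alone. Subtracting pileup can also lower $I$. Mismeasurement, or a neutrino from another hadron, adds a vector $\vec\delta_T$ to the missing momentum.

The effect of $\vec\delta_T$ can be bounded. If cut (c) is placed at $Q_0>Q_{\max}$, a covered decay passes only when $|\vec\delta_T|>Q_0-Q_{\max}$. For an independent Gaussian error of width $\sigma$ in each component, the probability is at most $\exp[-(Q_0-Q_{\max})^2/2\sigma^2]$. The familiar condition $m_T(\ell,N)\le M$ is complementary. It restricts the direction of the true missing momentum, while Eq. (7) restricts its magnitude.

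The detector-level study of Ref. [2] leaves 350 $Z/\gamma^*+$heavy flavor events against 150 signal events for SUSY point LM9 in 30 fb$^{-1}$. That count includes sources of the kinds just listed, and we have not computed how many of those events would survive our cuts. Nor do we claim better performance in data than taggers that use displaced tracks [10], since that information lies outside the class of selections considered in Sec. 3.

## 7. Summary

We find that a heavy hadron decay must leave at least $m^2Q/S-S/(4t^2Q)$ of transverse momentum in the isolation cone, where $Q$ is the lepton $p_T$ plus the missing transverse momentum of the decay. The bound is exact and sharp. The best energy-flow selection that rejects every allowed decay is a scan over tapered cones. In uniform activity a single tapered cone reaches the optimal threshold $Q_c\simeq(2\pi\rho S^3/m^4)^{1/3}$. Soft leptons lie below this threshold, but a modest $E_T^{\rm miss}$ requirement lifts trilepton events above it. The main heavy flavor decay channels can then be excluded at particle level. Measurements of the remaining background can concentrate on light remnants, additional neutrinos, and detector response.
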